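\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\HH}{H}
\newcommand\Z{\mathbb{Z}}
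\newcommand\Q{\mathbb{Q}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\bS{\mathbf{S}}
\newcommand\bT{\mathbf{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\ad{\mathrm{ad}}
\newcommand\sco{\mathrm{sc}}
\newcommand\Fr{\mathrm{Fr}}

\title[Finite quotients of reductive groups]{Finite quotients of reductive groups over infinite fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rapinchuk, Segev and Seitz conjectured that the group of rational points of a connected reductive group over an infinite field has only solvable finite quotients. We prove this for all groups of orthogonal or symplectic type in characteristic $3$. For groups of arbitrary type in tame positive characteristic, we show that only finitely many nonabelian simple groups can be composition factors of a finite quotient.
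\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a connected reductive group over an infinite field $k$. The abstract group $\bG(k)$ can have many finite quotients. For instance, if $\bG$ is anisotropic over a nonarchimedean local field, then $\bG(k)$ is profinite. Rapinchuk--Segev--Seitz \cite{RSS} conjectured that every finite quotient of $\bG(k)$ is solvable, and they proved this when $\bG$ is the multiplicative group of a division algebra. In this paper, $k$ has characteristic $p>0$. We prove their conjecture for orthogonal and symplectic groups when $p=3$. For a group of any type and all $p$ outside a short list, we rule out all but finitely many of the simple groups that could appear in a counterexample.

\subsection{Background}

We begin by describing the three settings in which the conjecture has been studied most.

\subsubsection{Isotropic groups}
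Suppose that $\bG$ is simply connected, absolutely almost simple and isotropic. Let $\bG(k)^+$ be the subgroup generated by the rational points of the unipotent radicals of the parabolic subgroups. Tits \cite{Tits} showed that every noncentral normal subgroup of $\bG(k)$ contains $\bG(k)^+$. The conjecture thus becomes a question about the Whitehead group $\bG(k)/\bG(k)^+$, which is known to be trivial or abelian in many cases; see \cite{Gille}. Nothing similar is available for anisotropic groups, and they are the main difficulty.

\subsubsection{Division algebras}
Let $D$ be a finite-dimensional division algebra. Segev \cite{Segev} and Segev--Seitz \cite{SegevSeitz} proved that $D^\times$ has no nonabelian finite simple quotient. After further work of Rapinchuk--Segev \cite{RapinchukSegev}, solvability of all the finite quotients of $D^\times$ was established in \cite{RSS}. These papers use the addition of $D$ to extract a valuation-like structure from the commuting graph of a finite quotient. They then analyze commuting graphs using the classification of finite simple groups.

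\subsubsection{Global fields}
The work on division algebras was motivated by the Margulis--Platonov conjecture, which describes the normal subgroups of $\bG(k)$ when $k$ is a global field and $\bG$ is simply connected and absolutely almost simple; see \cite[Chapter 9]{PlatonovRapinchuk}. It implies the Rapinchuk--Segev--Seitz conjecture over global fields. Proofs of the Margulis--Platonov conjecture have recently been announced in the preprints \cite{MP1,MP2}.

\subsubsection{General fields}
Over a general field, one can appeal neither to an additive structure nor to arithmetic. There may also be no subgroups to induct on: some groups of type $E_8$ and some trialitarian groups of type $D_4$ have no proper nontrivial connected subgroups apart from their maximal tori \cite{GaribaldiGille}. We know of no result in the literature that prevents even one nonabelian finite simple group from being a quotient of such a group.

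\subsection{Main theorems}

We first specify the characteristics that we allow. For an absolutely simple group $\bH$, define an integer $e(\bH)$ by the following table. Here $D_n$ means a non-trialitarian group, and we count $A_1=C_1$ and $A_3=D_3$ in the first column.
\[
\begin{array}{c|cccccc}
\text{type} & B_n,\,C_n,\,D_n & A_{n-1} & G_2,\ {}^{3,6}D_4 & F_4,\,E_6 & E_7 & E_8\\ \hline
e(\bH) & 4 & 2n & 12 & 24 & 36 & 60
\end{array}
\]
The adjoint group of $\bG$ is a product of Weil restrictions $\Res_{k_i/k}(\bH_i)$, with $k_i/k$ finite separable and $\bH_i$ absolutely simple over $k_i$. We call the $\bH_i$ the \emph{simple factors} of $\bG$, and we let $e(\bG)$ be the least common multiple of the $e(\bH_i)$.

\begin{definition}
A connected reductive group $\bG$ over a field of characteristic $p>0$ is \emph{tame} if $p$ does not divide $e(\bG)$.
\end{definition}

Thus orthogonal and symplectic groups are tame for all odd $p$. For $p\geq 7$, the only groups that are not tame are those with a simple factor of type $A_{n-1}$ such that $p\mid n$. Our first theorem applies to all tame groups.

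\begin{maintheorem}\label{main:tame}
Let $\bG$ be a tame connected reductive group over an infinite field $k$ of characteristic $p$, and let $F$ be a finite quotient of $\bG(k)$.
\begin{enumerate}[(a)]
\item The group $F$ has a normal Sylow $p$-subgroup. In particular, its nonabelian composition factors have order prime to $p$.
\item The orders of the nonabelian composition factors of $F$ are bounded by a constant depending only on $p$ and $e(\bG)$.
\end{enumerate}
\end{maintheorem}

Our second theorem gives a family of groups for which no nonabelian composition factor survives.

\begin{maintheorem}\label{main:three}
Let $\bG$ be a connected reductive group over an infinite field $k$ of characteristic $3$. Assume that each simple factor of $\bG$ has type $B_n$, type $C_n$, or non-trialitarian type $D_n$. Then every finite quotient of $\bG(k)$ is solvable.
\end{maintheorem}

\begin{remark}
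Theorem~\ref{main:three} covers the groups attached to central simple algebras of any index with an orthogonal or symplectic involution, in every isogeny type. No hypothesis such as perfectness or finite generation is placed on $k$.
\end{remark}

\begin{remark}
Theorem~\ref{main:tame}(a) is false without tameness. Let $D$ be the division algebra of degree $p$ over $\bbF_p(\!(t)\!)$ generated by $\bbF_{p^p}(\!(t)\!)$ and an element $\pi$ satisfying $\pi^p=t$ and $\pi a\pi^{-1}=a^p$ for $a\in\bbF_{p^p}$. The quotient of $D^\times$ by $t$ and the principal units is $\bbF_{p^p}^\times\rtimes\Z/p$, whose Sylow $p$-subgroups are not normal.
\end{remark}

\subsection{What remains open}

We do not prove the whole conjecture. Our argument says nothing in characteristic $0$ or for groups that are not tame. For tame groups other than those in Theorem~\ref{main:three}, it leaves a finite list of possible nonabelian composition factors, which we cannot show to be empty. This is a real limitation of the method: the condition in Definition~\ref{def:power} below holds for trivial reasons in any finite group whose exponent divides $q-1$.

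\subsection{Outline of proofs of Theorems~\ref{main:tame} and~\ref{main:three}}

Both theorems come from showing that finite quotients of $\bG(k)$ carry the following structure.

\begin{definition}\label{def:power}
Let $q>1$ be a power of a prime $p$. A \emph{$q$-endomorphism} of a group $F$ is a homomorphism $\alpha\colon F\to F$ such that $\alpha(x)$ is conjugate to $x^q$ for every $x\in F$.
\end{definition}

Let $e\geq1$ be prime to $p$. The map $x\mapsto 1+px$ permutes $\Z/e$, so some iterate of it fixes $0$. There is therefore a least $m\geq 1$ such that
\begin{equation}\label{eq:m}
e \text{ divides } 1+p+\cdots+p^{m-1}.
\end{equation}
Set $q(p,e)=p^{me}$. For example, $q(3,4)=3^8$. We need one statement about algebraic groups and one about finite groups.

\begin{proposition}\label{prop:exists}
Let $\bG$ be a tame connected reductive group over an infinite field $k$ of characteristic $p$, and let $q=q(p,e(\bG))$. Then every finite quotient of $\bG(k)$ has a $q$-endomorphism.
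\end{proposition}

\begin{proposition}\label{prop:finite}
Let $q>1$ be a power of a prime $p$, and let $F$ be a finite group with a $q$-endomorphism.
\begin{enumerate}[(a)]
\item The group $F$ has a normal Sylow $p$-subgroup.
\item The orders of the nonabelian composition factors of $F$ are bounded in terms of $q$.
\item If $q=3^8$, then $F$ is solvable.
\end{enumerate}
\end{proposition}

Theorem~\ref{main:tame} follows from Proposition~\ref{prop:exists} and parts (a) and (b) of Proposition~\ref{prop:finite}. In Theorem~\ref{main:three}, either $\bG$ is a torus and there is nothing to prove, or $e(\bG)=4$ and part (c) applies. The classification of finite simple groups enters only in parts (b) and (c), so Theorem~\ref{main:tame}(a) does not depend on it.

\subsection{Special case of Proposition~\ref{prop:exists}}

The mechanism is easiest to see for the multiplicative group of a quaternion division algebra $D$ in odd characteristic $p$. Here one can take $q=p$.

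\subsubsection{A Frobenius map}
Choose generators $i,j$ of $D$ with $i^2=a$, $j^2=b$ and $ij=-ji$, where $a,b\in k^\times$. The elements $i^p$ and $j^p$ anticommute, and their squares are $a^p$ and $b^p$. Hence
\[
\phi(x_0+x_1i+x_2j+x_3ij)=x_0^p+x_1^pi^p+x_2^pj^p+x_3^pi^pj^p
\]
defines a ring endomorphism of $D$.

\subsubsection{Its effect on conjugacy classes}
The map $\phi$ raises reduced traces and reduced norms to the $p^{\text{th}}$ power, and so does the map $g\mapsto g^p$. By the Skolem--Noether theorem, $\phi(g)$ is conjugate to $g^p$ for every $g\in D^\times$. Consequently $\phi$ takes each normal subgroup of $D^\times$ into itself, and it induces a $p$-endomorphism of each quotient.

\subsection{Comments on general case of Proposition~\ref{prop:exists}}

The Frobenius endomorphism of a split group acts on a split maximal torus as a power map. This familiar fact underlies the relation between Frobenius maps and Adams operations in the work of Quillen \cite{Quillen} and Friedlander \cite{Friedlander}. There are two obstacles to using it here. First, an anisotropic semisimple group does not come from a finite field, so it has no evident Frobenius endomorphism. Second, we need conjugacy inside $\bG(k)$, since conjugacy over a larger field need not be visible in a finite quotient.

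Each obstacle is measured by a class in the first Galois cohomology group of a maximal torus. Iterating the Frobenius map multiplies these classes by a geometric sum like the one in \eqref{eq:m}. The cohomology groups are killed by $e(\bG)$, so for tame groups a fixed number of iterations removes both obstacles for all maximal tori at once.

\subsection{Outline}

The bound on the cohomology of maximal tori is in \S\ref{sec:tori}, and \S\ref{sec:frob} uses it to prove Proposition~\ref{prop:exists}. The three parts of Proposition~\ref{prop:finite} occupy \S\ref{sec:sylow}, \S\ref{sec:bound} and \S\ref{sec:suzuki}.

\subsection{Conventions}

We fix a separable closure $k_s$ of $k$ and write $\Gamma=\Gal(k_s/k)$. Tori in $\bG$ are defined over $k$. The adjoint group of $\bG$ is $\bG^{\ad}$, and the simply connected cover of its derived group is $\bG^{\sco}$. A maximal torus $\bT$ of $\bG$ determines maximal tori $\bT^{\ad}$ and $\bT^{\sco}$ of these groups. A point $c$ of $\bG^{\ad}$ or $\bG^{\sco}$ acts on $\bG$ by an automorphism $\Int(c)$. Quotients of $\bG(k)$ are always quotients as an abstract group.

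\section{Cohomology of maximal tori}\label{sec:tori}

This section explains where the integer $e(\bG)$ comes from. The technique is standard, and the field $k$ can be arbitrary.

\subsection{Factoring through a permutation lattice}

Write $X^*(\bT)$ and $X_*(\bT)$ for the character and cocharacter lattices of a torus $\bT$ over $k_s$.

\begin{lemma}\label{lem:perm}
Let $\bT$ be a torus over $k$, let $I$ be a finite $\Gamma$-set, and let $e\geq1$. Let $i\mapsto\chi_i\in X^*(\bT)$ and $i\mapsto\lambda_i\in X_*(\bT)$ be $\Gamma$-equivariant maps on $I$ such that
\[
\sum_{i\in I}\langle\chi_i,y\rangle\lambda_i=ey\quad\text{for all $y\in X_*(\bT)$}.
\]
Then $e$ kills $\HH^1(k,\bT)$.
\end{lemma}

\begin{proof}
The hypothesis factors multiplication by $e$ on $X_*(\bT)$ through the permutation module $\Z[I]$. The $e^{\text{th}}$ power map of $\bT$ thus factors through a quasi-trivial torus. The first cohomology of a quasi-trivial torus vanishes by Shapiro's lemma and Hilbert's Theorem 90.
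\end{proof}

\subsection{The bound}

We now apply this to maximal tori.

\begin{proposition}\label{prop:killed}
Let $\bG$ be a connected reductive group over $k$ and let $\bT$ be a maximal torus of $\bG$. Then $e(\bG)$ kills both $\HH^1(k,\bT^{\ad})$ and $\HH^1(k,\bT^{\sco})$.
\end{proposition}

\begin{proof}
Each of $\bG^{\ad}$ and $\bG^{\sco}$ is a product of Weil restrictions of absolutely almost simple groups. Its maximal tori are products of Weil restrictions of maximal tori \cite[Proposition A.5.15]{CGP}. By Shapiro's lemma, we may assume that $\bG$ is absolutely almost simple and either adjoint or simply connected, and we must show that $e(\bG)$ kills $\HH^1(k,\bT)$. Let $\Phi$ be the root system of $\bT$.

Suppose first that $\bG$ has type $B_n$, $C_n$ or non-trialitarian $D_n$. Use standard orthonormal coordinates $\epsilon_1,\ldots,\epsilon_n$ to identify both $X^*(\bT)\otimes\Q$ and $X_*(\bT)\otimes\Q$ with $\Q^n$. The group $\Gamma$ permutes $I=\{\pm\epsilon_1,\ldots,\pm\epsilon_n\}$. In type $D_4$ this requires choosing the coordinates so that $\epsilon_1$ is the fundamental weight of an end node fixed by $\Gamma$, which is possible because $\bG$ is not trialitarian. For $v\in I$, set
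\[
(\chi_v,\lambda_v)=
\begin{cases}
(v,2v)&\text{in type $B_n$ and in simply connected type $D_n$},\\
(2v,v)&\text{in type $C_n$ and in adjoint type $D_n$}.
\end{cases}
\]
In types $B_n$ and $C_n$, this pair consists of a root and its coroot. In type $D_n$, the vector $v$ is in the weight and coweight lattices, while $2v$ is in the root and coroot lattices. So in all cases $\chi_v\in X^*(\bT)$ and $\lambda_v\in X_*(\bT)$. We have $\sum_{v\in I}\langle\chi_v,y\rangle\lambda_v=4y$, and Lemma~\ref{lem:perm} applies.

For the other types, take $I=\Phi$ and consider the operator
\[
y\longmapsto\sum_{a\in\Phi}\langle a,y\rangle a^\vee
\]
on $X_*(\bT)\otimes\Q$. It commutes with the Weyl group, which acts absolutely irreducibly, so it is a scalar. Its trace is $2|\Phi|$, so that scalar is $2|\Phi|/\dim(\bT)$, which is twice the Coxeter number. This is the value of $e(\bG)$ in the table, and Lemma~\ref{lem:perm} again applies.
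\end{proof}

\section{Frobenius isogenies and finite quotients}\label{sec:frob}

Our goal here is Proposition~\ref{prop:exists}. Fix a tame connected reductive group $\bG$ over an infinite field $k$ of characteristic $p$. Put $e=e(\bG)$, let $m$ be as in \eqref{eq:m}, and put $q=q(p,e)=p^{me}$.

\subsection{Frobenius isogenies over the separable closure}

Let $\bG_0$ be the pinned split reductive group over $\bbF_p$ with the same root datum as $\bG$, and let $\bT_0$ be its split maximal torus. Let $\Fr$ be the base change to $k_s$ of the Frobenius endomorphism of $\bG_0$. This is an isogeny of $k_s$-groups that restricts to the $p^{\text{th}}$ power map on $\bT_0$. It commutes with every automorphism of $\bG_0$ defined over $\bbF_p$, and it is compatible with the analogous endomorphisms of $\bG_0^{\ad}$ and $\bG_0^{\sco}$.

Choose an identification of $\bG_{k_s}$ with $(\bG_0)_{k_s}$. For $n\geq1$, define a set of endomorphisms of $\bG_{k_s}$ by
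\[
\cF_n=\{\Int(c)\circ\Fr^n \mid c\in\bG^{\ad}(k_s)\}.
\]
Since $\Fr$ is faithfully flat, $\bG^{\ad}(k_s)$ acts simply transitively on $\cF_n$ by composition on the left.

Each $\psi\in\cF_n$ induces endomorphisms of $\bG^{\sco}_{k_s}$ and $\bG^{\ad}_{k_s}$ that are compatible with the maps $\bG^{\sco}\to\bG\to\bG^{\ad}$. We denote these by $\psi$ as well. They are determined by this compatibility. For $\bG^{\ad}$ that is clear, and for $\bG^{\sco}$ it holds because two candidates differ by a homomorphism from a smooth connected group to a finite central one. In particular, they are defined over $k$ whenever the original $\psi$ is. We have
\begin{equation}\label{eq:commute}
\psi\circ\Int(c)=\Int(\psi(c))\circ\psi,
\end{equation}
so the composition of an element of $\cF_n$ with an element of $\cF_{n'}$ lies in $\cF_{n+n'}$.

\begin{lemma}\label{lem:canonical}
The set $\cF_n$ does not depend on the identification of $\bG_{k_s}$ with $(\bG_0)_{k_s}$, and it is stable under $\Gamma$.
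\end{lemma}

\begin{proof}
Every automorphism of $(\bG_0)_{k_s}$ has the form $\Int(a)\circ\pi$, where $a\in\bG_0^{\ad}(k_s)$ and $\pi$ is a pinned automorphism defined over $\bbF_p$; see \cite[Theorem 7.1.9]{Conrad}. Conjugation by this automorphism takes $\Int(c)\circ\Fr^n$ to
\[
\Int\bigl(a\,\pi(c)\Fr^n(a)^{-1}\bigr)\circ\Fr^n.
\]
This gives the first assertion. An element $\sigma\in\Gamma$ carries the set built from an identification $\theta$ to the set built from ${}^\sigma\theta$, so the second assertion follows.
\end{proof}

\subsection{Isogenies adapted to a torus}

For a maximal torus $\bT$ of $\bG$, let $\cF_n(\bT)$ be the set of $\psi\in\cF_n$ that restrict to the map $t\mapsto t^{p^n}$ on $\bT_{k_s}$. Such a $\psi$ is given by the same formula on $\bT^{\ad}$, because $\bT\to\bT^{\ad}$ is surjective. It is also given by that formula on $\bT^{\sco}$, because $\bG^{\sco}\to\bG$ has finite central kernel.

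\begin{lemma}\label{lem:torsor}
The set $\cF_n(\bT)$ is nonempty and stable under $\Gamma$. For $\psi\in\cF_n(\bT)$ and $c\in\bG^{\ad}(k_s)$, we have $\Int(c)\circ\psi\in\cF_n(\bT)$ if and only if $c\in\bT^{\ad}(k_s)$.
\end{lemma}

\begin{proof}
The torus $\bT$ splits over $k_s$, so we can choose our identification to take $\bT$ to $\bT_0$. Then $\Fr^n\in\cF_n(\bT)$. Stability under $\Gamma$ follows from Lemma~\ref{lem:canonical}, since $\bT$ and its power maps are defined over $k$. Finally, the power maps of $\bT$ are faithfully flat, so $\Int(c)\circ\psi$ lies in $\cF_n(\bT)$ exactly when $\Int(c)$ is the identity on $\bT$. A maximal torus of a connected reductive group is its own centralizer, so this happens exactly when $c\in\bT^{\ad}(k_s)$.
\end{proof}

\subsection{Descending an isogeny}

The next lemma removes the first of the two obstacles described in the introduction.

\begin{lemma}\label{lem:descend}
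Some element of $\cF_m$ is defined over $k$.
\end{lemma}

\begin{proof}
Choose a maximal torus $\bT$ of $\bG$, which exists by \cite[Theorem 18.2]{Borel}, and choose $\eta\in\cF_1(\bT)$. By Lemma~\ref{lem:torsor}, for each $\sigma\in\Gamma$ there is a unique $t_\sigma\in\bT^{\ad}(k_s)$ with
\[
{}^\sigma\eta=\Int(t_\sigma)\circ\eta.
\]
The map $\sigma\mapsto t_\sigma$ is a continuous $1$-cocycle. By \eqref{eq:commute}, we have $\eta\circ\Int(t_\sigma)=\Int(t_\sigma^p)\circ\eta$. Therefore
\[
{}^\sigma(\eta^m)=\Int\bigl(t_\sigma^{1+p+\cdots+p^{m-1}}\bigr)\circ\eta^m.
\]
The exponent on the right is divisible by $e$. Proposition~\ref{prop:killed} thus provides $s\in\bT^{\ad}(k_s)$ such that
\[
t_\sigma^{1+p+\cdots+p^{m-1}}=s\cdot({}^\sigma s)^{-1}\quad\text{for all $\sigma\in\Gamma$}.
\]
The element $\Int(s)\circ\eta^m$ of $\cF_m$ is then fixed by $\Gamma$.
\end{proof}

\subsection{Descending the conjugating elements}

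A second round of iteration removes the other obstacle.

\begin{proposition}\label{prop:isogeny}
There is an endomorphism $\phi$ of $\bG$, defined over $k$, with the following property. For every maximal torus $\bT$ of $\bG$, there exists $g\in\bG(k)$ such that
\[
\phi(t)=gt^qg^{-1}\quad\text{for all $t\in\bT(k_s)$}.
\]
\end{proposition}

\begin{proof}
Let $\psi\in\cF_m$ be defined over $k$, as in Lemma~\ref{lem:descend}, and set $\phi=\psi^e$. Put $u=p^m$. Then $q=u^e$, and $u\equiv1\pmod e$ by \eqref{eq:m}.

Let $\bT$ be any maximal torus of $\bG$. Inspecting the table shows that every prime dividing the order of the center of $\bG^{\sco}$ divides $e$. Since $\bG$ is tame, the isogeny $\bG^{\sco}\to\bG^{\ad}$ is \'etale, and hence is surjective on $k_s$-points. As $\cF_m(\bT)$ is nonempty, we can therefore find $c\in\bG^{\sco}(k_s)$ such that
\[
\psi_{\bT}=\Int(c)^{-1}\circ\psi
\]
lies in $\cF_m(\bT)$. For $\sigma\in\Gamma$, set $t_\sigma=c^{-1}\cdot{}^\sigma c$. Because $\psi$ is defined over $k$, we have ${}^\sigma\psi_{\bT}=\Int(t_\sigma)^{-1}\circ\psi_{\bT}$. By Lemma~\ref{lem:torsor}, the image of $t_\sigma$ in $\bG^{\ad}$ lies in $\bT^{\ad}$. Thus $\sigma\mapsto t_\sigma$ is a continuous $1$-cocycle with values in $\bT^{\sco}(k_s)$.

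Define elements of $\bG^{\sco}(k_s)$ by $c_1=c$ and $c_{n+1}=\psi(c_n)c$, and put $N_n=1+u+\cdots+u^{n-1}$. We claim that
\begin{equation}\label{eq:induct}
\psi^n(t)=\Int(c_n)\bigl(t^{u^n}\bigr)\quad\text{and}\quad{}^\sigma c_n=c_nt_\sigma^{N_n}
\end{equation}
for all $t\in\bT(k_s)$ and $\sigma\in\Gamma$. For $n=1$, both formulas hold by construction. If they hold for $n$, then \eqref{eq:commute} gives
\[
\psi^{n+1}(t)=\Int(\psi(c_n))\bigl(\psi(t^{u^n})\bigr)=\Int(\psi(c_n)c)\bigl(t^{u^{n+1}}\bigr).
\]
Moreover, $\psi(t_\sigma)=ct_\sigma^uc^{-1}$ in $\bG^{\sco}(k_s)$, so
\[
{}^\sigma c_{n+1}=\psi\bigl(c_nt_\sigma^{N_n}\bigr)\,ct_\sigma=\psi(c_n)\,c\,t_\sigma^{uN_n+1}=c_{n+1}t_\sigma^{N_{n+1}}.
\]
This proves the claim.

Now take $n=e$. Since $u\equiv1\pmod e$, the integer $N_e$ is divisible by $e$. By Proposition~\ref{prop:killed}, there is some $s\in\bT^{\sco}(k_s)$ with $t_\sigma^{N_e}=s\cdot({}^\sigma s)^{-1}$ for all $\sigma$. The second formula in \eqref{eq:induct} then says that $c_es$ is fixed by $\Gamma$. Let $g\in\bG(k)$ be its image. Since $\Int(s)$ is the identity on $\bT$, the first formula in \eqref{eq:induct} becomes $\phi(t)=gt^qg^{-1}$.
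\end{proof}

\subsection{Proof of Proposition~\ref{prop:exists}}

Not every element of $\bG(k)$ need lie in a torus. The following argument shows that this does not matter for finite quotients.

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Let $N$ be a normal subgroup of finite index in $\bG(k)$, and let $\phi$ be as in Proposition~\ref{prop:isogeny}. Let $U\subset\bG$ be the dense open set of regular semisimple elements. For $x\in U(k)$, the identity component of the centralizer of $x$ is a maximal torus that is defined over $k$ and contains $x$; see \cite[\S9.1, \S12.2, \S12.3]{Borel}. Hence
\begin{equation}\label{eq:conj}
\phi(x)\text{ is conjugate to }x^q\text{ in }\bG(k)\quad\text{for all $x\in U(k)$}.
\end{equation}

Since $k$ is infinite and $\bG$ is reductive, $\bG(k)$ is Zariski dense in $\bG$ \cite[Corollary 18.3]{Borel}. The variety $\bG$ is irreducible and $N$ has finite index, so every coset of $N$ is dense as well. Given $x\in N$, we can thus pick $y\in N$ such that both $y$ and $y^{-1}x$ lie in $U(k)$. By \eqref{eq:conj}, the elements $\phi(y)$ and $\phi(y^{-1}x)$ lie in $N$, and so does their product $\phi(x)$.

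It follows that $\phi$ induces an endomorphism $\alpha$ of $\bG(k)/N$. Every coset of $N$ meets $U(k)$, so \eqref{eq:conj} shows that $\alpha$ is a $q$-endomorphism.
\end{proof}

\section{Groups with a \texorpdfstring{$q$}{q}-endomorphism I: Sylow subgroups}\label{sec:sylow}

The rest of the paper concerns finite groups. From now on, $q>1$ is a power of a prime $p$ and $F$ is a finite group with a $q$-endomorphism $\alpha$. Every normal subgroup of $F$ is mapped into itself by $\alpha$, so every quotient of $F$ inherits a $q$-endomorphism.

\subsection{The normal Sylow subgroup}

The first part of Proposition~\ref{prop:finite} is elementary.

\begin{proof}[Proof of Proposition~\ref{prop:finite}(a)]
By induction on $n$, the element $\alpha^n(x)$ is conjugate to $x^{q^n}$ for all $x\in F$. For large $n$, the kernel of $\alpha^n$ is therefore exactly the set of elements of $p$-power order. This kernel is a normal $p$-subgroup that contains every $p$-subgroup of $F$.
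\end{proof}

\subsection{Composition factors}

A composition factor of $F$ need not be stable under $\alpha$, but it retains the following weaker property.

\begin{lemma}\label{lem:factor}
Let $S$ be a nonabelian composition factor of $F$. There exist a group $A$ of order prime to $p$ with $S\subset A\subset\Aut(S)$ and an automorphism $\beta$ of $S$ such that $\beta(x)$ is $A$-conjugate to $x^q$ for all $x\in S$. In particular, for each $x\in S$ there is an automorphism of $S$ taking $x$ to $x^q$.
\end{lemma}

\begin{proof}
Dividing by the normal Sylow $p$-subgroup, we may assume that $|F|$ is prime to $p$. Dividing further by a term of a chief series, we may also assume that $F$ has a minimal normal subgroup $M=S_1\times\cdots\times S_n$ with each $S_i\cong S$.

Since $|F|$ is prime to $p$, the endomorphism $\alpha$ has trivial kernel and is an automorphism. It preserves $M$, so it permutes the $S_i$. Conjugation by $F$ permutes the $S_i$ transitively. Composing $\alpha$ with an inner automorphism gives another $q$-endomorphism, so we can arrange that $\alpha(S_1)=S_1$.

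Identify $S$ with $S_1$. Let $\beta$ be the restriction of $\alpha$ to $S$, and let $A$ be the image in $\Aut(S)$ of the normalizer of $S$ in $F$. Consider $x\in S$ with $x\neq1$, and write $\beta(x)=gx^qg^{-1}$ with $g\in F$. The factors $S$ and $gSg^{-1}$ of $M$ both contain the nontrivial element $\beta(x)$, so they are equal. Thus $g$ normalizes $S$, as required.
\end{proof}

\section{Groups with a \texorpdfstring{$q$}{q}-endomorphism II: bounding simple factors}\label{sec:bound}

We next prove Proposition~\ref{prop:finite}(b). The main case is that of groups of Lie type.

\subsection{Groups of Lie type}

We use the following standard facts; see \cite[Chapters 2 and 3]{GLS}, and especially \cite[Theorems 2.5.1 and 2.5.12]{GLS} for the automorphisms. Let $S$ be a finite simple group of Lie type in characteristic $\ell$, other than the Tits group. Realize $S$ in the usual way inside an adjoint simple algebraic group $\bS$ over $\overline{\bbF}_\ell$. Let $r=\ell^f$ be the field parameter of $S$, normalized so that $\PSU_n(r)\subset\PSL_n(r^2)$ and $\Sz(r)\subset\GL_4(r)$. Let $\varphi$ be the standard Frobenius endomorphism of $\bS$, which acts on a maximal torus by $t\mapsto t^\ell$.
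\begin{itemize}
\item The inner, diagonal and field automorphisms generate a normal subgroup of $\Aut(S)$ whose index divides $6$. Each element of this subgroup has the form $x\mapsto g\varphi^j(x)g^{-1}$ with $g\in\bS$ and $j\geq0$.
\item The group $S$ has an element of order $(r-1)/\gcd(2,r-1)$. Indeed, $S$ either contains $\SL_2(r)$ or $\PSL_2(r)$, or is a Suzuki group and has a cyclic subgroup of order $r-1$.
\item Two elements of a maximal torus of $\bS$ that are conjugate in $\bS$ are conjugate under the Weyl group $W$ of $\bS$.
\end{itemize}
All maximal tori of $\bS$ are conjugate, so $\varphi(x)$ is conjugate in $\bS$ to $x^\ell$ for every semisimple $x\in\bS$.

\begin{lemma}\label{lem:lie}
Let the notation be as above, and assume that $\ell\neq p$. If every $x\in S$ is taken to $x^q$ by some automorphism of $S$, then $r\leq 2q^{6|W|}$.
\end{lemma}

\begin{proof}
Put $c=\gcd(2,r-1)$ and $Q=q^{6|W|}$. Choose $x\in S$ of order $d=(r-1)/c$. This element is semisimple, so it lies in a maximal torus of $\bS$. Choose $\gamma\in\Aut(S)$ with $\gamma(x)=x^q$. The automorphism $\gamma^6$ is a product of inner, diagonal and field automorphisms, so $\gamma^6(x)=x^{q^6}$ is conjugate in $\bS$ to $x^{\ell^j}$ for some $j\geq0$. Hence there is some $w\in W$ with
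\[
x^{q^6}=w(x)^{\ell^j}.
\]
The action of $w$ on the torus commutes with power maps. Applying this identity $|W|$ times gives $x^Q=x^{\ell^{j|W|}}$. Since $\ell^f\equiv1\pmod d$, we deduce that $Q\equiv\ell^i\pmod d$ for some $i$ with $0\leq i<f$. Equivalently,
\[
cQ\equiv c\ell^i\pmod{r-1}.
\]
We have $c<\ell$, so $1\leq c\ell^i\leq r-1$. If $cQ\leq r-1$ also held, the congruence would force $Q=\ell^i$. That is impossible, since $Q$ is a nontrivial power of $p\neq\ell$. Therefore $r\leq cQ\leq2Q$.
\end{proof}

\subsection{Conclusion}

It remains to run through the classification.

\begin{proof}[Proof of Proposition~\ref{prop:finite}(b)]
Let $S$ be a nonabelian composition factor of $F$. By part (a), its order is prime to $p$. We may ignore the sporadic groups and the Tits group, since there are finitely many of them. If $S$ is an alternating group, then its degree is less than $p$.

Suppose that $S$ is of Lie type. Its characteristic divides $|S|$, and so is different from $p$. If $S$ is classical and its BN-pair has rank $n$, then the Weyl group of that BN-pair is a subquotient of $S$ containing the symmetric group on $n$ letters. Hence $n<p$. This leaves finitely many possibilities for the root system of $\bS$, so $|W|$ is bounded in terms of $p$. Lemmas~\ref{lem:factor} and~\ref{lem:lie} now bound the field parameter of $S$, and hence $|S|$, in terms of $q$.
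\end{proof}

\section{Groups with a \texorpdfstring{$q$}{q}-endomorphism III: the prime \texorpdfstring{$3$}{3}}\label{sec:suzuki}

We finish with Proposition~\ref{prop:finite}(c). Throughout this section, $q=3^8=6561$.

\subsection{Suzuki groups}

The only nonabelian finite simple groups of order prime to $3$ are the Suzuki groups $\Sz(2^f)$, with $f\geq3$ odd. This theorem of Thompson and Glauberman \cite{Glauberman} can also be read off from the classification. We need the following results of Suzuki \cite{Suzuki} about the group $S=\Sz(2^f)\subset\GL_4(2^f)$.
\begin{itemize}
\item We have $\Aut(S)=S\rtimes\langle\varphi\rangle$, where $\varphi$ has order $f$ and squares every matrix entry.
\item The diagonal matrices in $S$ form a cyclic group of order $2^f-1$. Its normalizer in $S$ is dihedral of order $2(2^f-1)$.
\item The group $\Sz(8)$ has order $2^6\cdot5\cdot7\cdot13$.
\end{itemize}

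\begin{lemma}\label{lem:sign}
Let $x$ generate the diagonal subgroup of $S=\Sz(2^f)$. If $\varphi^j(x)$ is conjugate in $S$ to $x^q$, then $q\equiv\pm2^j\pmod{2^f-1}$.
\end{lemma}

\begin{proof}
We have $\varphi^j(x)=x^{2^j}$. Both this element and $x^q$ generate $\langle x\rangle$, so an element of $S$ conjugating one to the other normalizes $\langle x\rangle$. It therefore either centralizes or inverts $x$.
\end{proof}

\subsection{A congruence}

For our value of $q$, the congruence in Lemma~\ref{lem:sign} almost never has a solution.

\begin{lemma}\label{lem:digits}
If $f\geq5$ is odd, then $6561\not\equiv\pm2^j\pmod{2^f-1}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Modulo $2^f-1$, the least positive residue of $2^j$ has a single $1$ in its binary expansion, and that of $-2^j$ has $f-1$ of them. The least positive residue of $6561$ is as follows.
\[
\begin{array}{c|r|r|c}
f&\text{residue}&\text{binary expansion}&\text{number of $1$'s}\\ \hline
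5&20&10100&2\\
7&84&1010100&3\\
9&429&110101101&6\\
11&420&110100100&4\\
\geq13&6561&1100110100001&6
\end{array}
\]
The last entry of a row is never $1$ or $f-1$.
\end{proof}

\subsection{Conclusion}

The group $\Sz(8)$ needs a separate argument, which uses the full strength of Lemma~\ref{lem:factor}.

\begin{proof}[Proof of Proposition~\ref{prop:finite}(c)]
Suppose that $F$ has a nonabelian composition factor $S$, and let $A$ and $\beta$ be as in Lemma~\ref{lem:factor}. The order of $S$ is prime to $3$, so $S=\Sz(2^f)$ for some odd $f\geq3$. Let $x$ generate its diagonal subgroup. Some automorphism of $S$ takes $x$ to $x^q$, so $x^q$ is conjugate in $S$ to $\varphi^j(x)$ for some $j$. Lemmas~\ref{lem:sign} and~\ref{lem:digits} then force $f=3$.

Now $S$ has index $3$ in $\Aut(S)$. Since $|A|$ is prime to $3$, we have $A=S$. Write $\beta$ as the product of an inner automorphism and $\varphi^j$, with $j\in\{0,1,2\}$. Then
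\begin{equation}\label{eq:suzuki}
\varphi^j(y)\text{ is conjugate in $S$ to }y^q\quad\text{for all $y\in S$}.
\end{equation}
First take $y=x$. Since $q\equiv2\pmod7$, Lemma~\ref{lem:sign} gives $2\equiv\pm2^j\pmod7$, so $j=1$.

Next take $y$ of order $13$, and let $E\subset\overline{\bbF}_2$ be its set of eigenvalues. This is a set of at most four $13^{\text{th}}$ roots of unity, at least one of which is primitive. Since $q\equiv9\pmod{13}$, comparing eigenvalues in \eqref{eq:suzuki} gives
\[
\{\zeta^2\mid\zeta\in E\}=\{\zeta^9\mid\zeta\in E\}.
\]
Raising both sides to the seventh power shows that $E$ is stable under $\zeta\mapsto\zeta^{11}$. But $11$ has order $12$ modulo $13$, so $E$ contains all twelve primitive $13^{\text{th}}$ roots of unity. This contradiction shows that $F$ is solvable.
\end{proof}

\end{document}
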